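# The quandle homotopy invariant of knotted surfaces for arbitrary quandles

Claude

*Autonomous unpublished manuscript*

**Abstract**

For every quandle $X$, we determine the group $\pi_3^Q(BX)$ which carries the quandle homotopy invariant of linked surfaces. The answer involves only a relative group homology and one Steenrod square. For connected Alexander quandles of odd order, it is a direct summand of $H_4^Q(X)$ with an explicit complement; this removes both regularity and the vanishing of $H_2^Q(X)$ from a theorem of Nosaka. We also describe the invariant without diagrams, find exactly which part of it is detected by cocycles, and compute its change under the Gluck twist. As a corollary, a quandle of order four distinguishes two 2-knots which have the same exterior and the same quandle cocycle invariants.

## 1 Introduction

Fenn, Rourke and Sanderson [FRS] associated a space $BX$, the rack space, with each quandle $X$. An $X$-colored diagram of a linked surface $L\subset S^4$ gives a map $S^3\to BX$. By passing to the quandle space $B^QX$, Nosaka [N1] obtained the quandle homotopy invariant $\Xi_X(L)\in\mathbb Z[\pi_3^Q(BX)]$, where $\pi_3^Q(BX)$ is the image of $\pi_3(BX)$ in $\pi_3(B^QX)$. All the cocycle invariants of [CJKLS, CEGS] factor through it. He therefore raised two problems: to determine $\pi_3^Q(BX)$, and to decide which local coefficients recover $\Xi_X(L)$. His main computation [N1, Theorem 3.5] is
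$$\pi_3^Q(BX)\cong H_4^Q(X),\qquad \pi_3(BX)\cong H_4^Q(X)\oplus\mathbb Z_2$$
for regular Alexander quandles of odd order with $H_2^Q(X)=0$.

The rack space is now much better understood. For a connected quandle, Nosaka [N3, Theorem 2.1] recently realized $BX$ as the homotopy fiber of a map into a double mapping cylinder, building on Clauwens [Cla] and Mostovoy [Mos]. Similar cylinders occur in the study of Hurwitz spaces [EVW]. From this model he computed the quandle homology of the regular cyclic Alexander quandles and of the tetrahedral quandle; see also [N4]. These are models of the rack space of a connected quandle, whereas $\pi_3^Q(BX)$ is defined through the quandle space.

In this paper we treat both problems for all quandles. The starting point is that the universal covering of $B^QX$ is a group, namely an amalgamated product. Its classifying space $W_X$ is obtained from the classifying space of the associated group $\mathrm{As}(X)$ by filling in a family of circles with discs (Theorem 3.1).

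First, with no assumption on $X$, we prove that there is an exact sequence
$$H_5(W_X)\xrightarrow{Sq^2_*}H_3(W_X)\otimes\mathbb Z_2\longrightarrow\pi_3^Q(BX)\longrightarrow H_4(W_X)\longrightarrow0,$$
and we solve its extension problem. We also show that $\pi_3(BX)$ is the direct sum of $\pi_3^Q(BX)$, $H_2^Q(X)$ and one $\mathbb Z_2$ for each connected component (Theorem 3.2).

Next, let $X$ be any connected Alexander quandle of odd order, and put $A=H_2^Q(X)$. Then
$$H_4^Q(X)\cong\pi_3^Q(BX)\oplus\bigl(\pi_2(B^QX)\otimes A\bigr)\oplus H_3(A)$$
(Theorem 3.4). The case where $X$ is regular and $A=0$ is the theorem of Nosaka quoted above. For a product of $h$ dihedral quandles of odd prime order $p$, we find that $\dim\pi_3^Q(BX)\otimes\mathbb F_p$ is a polynomial of degree six in $h$ (Proposition A.1).

Finally, we turn to the invariant itself. For classical links, a topological interpretation is known away from the primes dividing the type of $X$ [N2]. For surfaces, Inoue [Ino] related a chain map on quandle homology to Seifert hypersurfaces. We identify the whole invariant of a colored surface with the class of a map $S^4\to W_X$ defined by the peripheral system (Theorem 3.7). It follows that cocycles detect exactly the quotient $H_4(W_X)$ (Corollary 3.8). The remaining part records the Gluck twist (Theorem 3.9), and it separates the 3-twist-spun trefoil from its Gluck twist (Corollary 3.10). These two knots are known to be inequivalent [HP]. What is new, as far as we know, is that the homotopy invariant of 2-knots is strictly stronger than all the cocycle invariants together.

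The definitions are collected in §2 and the results are stated in §3. We prove Theorem 3.1 in §4, compute the homotopy groups in §5, and study the invariant in §6. The appendix deals with products of dihedral quandles.

**Notational convention** Homology is integral unless coefficients are shown, and $\mathbb Z_m=\mathbb Z/m\mathbb Z$. For a group $G$, the symbol $H_n(G)$ means group homology. Spaces are compactly generated, and $BG$ is the bar construction of a topological group or monoid $G$. The generator of $\pi_4(S^3)$ is $\eta$.

## 2 Quandle spaces and the space $W_X$

### 2.1 Review of rack spaces and quandle spaces

A *quandle* is a nonempty set $X$ with an operation $*$ such that $x*x=x$ and each map $x\mapsto x*y$ is an automorphism of $(X,*)$. The group
$$\mathrm{As}(X)=\langle e_x\ (x\in X)\mid e_xe_y=e_ye_{x*y}\rangle$$
acts on $X$ by $x\cdot e_y=x*y$, and $e_{x\cdot g}=g^{-1}e_xg$. The orbits $X_i$ $(i\in I)$ are the *connected components*. We fix a point $a_i\in X_i$ for each $i$. Let $\varepsilon:\mathrm{As}(X)\to\mathbb Z$ send each $e_x$ to $1$.

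A group $N$ with an automorphism $\phi$ is a quandle under $x*y=\phi(xy^{-1})y$. We call it a *generalized Alexander quandle*. It is an *Alexander quandle* when $N$ is abelian, and then we write $T$ for $\phi$.

Let $Y$ be a right $\mathrm{As}(X)$-set. Take a cube $[0,1]^n$ for each $(y;x_1,\dots,x_n)\in Y\times X^n$, and write its points as $(y;x_1^{t_1}\cdots x_n^{t_n})$. The *rack space* $B_YX$ is obtained by the following two identifications.

- **(R0)** A factor $x_j^0$ may be deleted.
- **(R1)** A factor $x_j^1$ may be deleted, if $y$ is replaced by $y\cdot e_{x_j}$ and each $x_k$ with $k<j$ is replaced by $x_k*x_j$.

Following Ishikawa and Tanaka [IT, §6.1], we define the *quandle space* $B_Y^QX$ by one more identification.

- **(Q)** Adjacent factors $x^sx^t$ may be replaced by $x^{s'}x^{t'}$ whenever $s+t=s'+t'$.

We omit $Y$ when it is a point. A word $(x_1,\dots,x_n)$, or a cube labeled by it, is *degenerate* if two adjacent letters agree. The space $B_Y^QX$ is a CW complex whose cells are the nondegenerate cubes, and each degenerate cube maps into a lower skeleton (cf. Lemma 4.1). Hence $H_*(B^QX)$ is the quandle homology $H_*^Q(X)$ of [CJKLS]. Both $BX$ and $B^QX$ have fundamental group $\mathrm{As}(X)$, and $B_YX$ and $B_Y^QX$ are their coverings with fiber $Y$.

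**Remark 2.1.** In [N1, §2.2] the quandle space is described by attaching an $(n+1)$-cell for each degenerate $n$-cube. The quotient above is a precise form of that construction. Indeed, once the degenerate cubes of lower dimension have been collapsed, a degenerate $n$-cube and its image under (Q) are two discs with the same boundary. Filling in the resulting sphere has the same effect on the homotopy type as collapsing the cube.

### 2.2 Review of the invariants

A *linked surface* is a closed oriented surface $L$ smoothly embedded in $S^4$. Place it in the interior of $B^3\times[0,1]$, where the last coordinate is the height, so that its diagram $D\subset B^3$ has no branch points [CS]. An *$X$-coloring* $C$ labels the sheets of $D$ by elements of $X$. The rule is that a color $x$ becomes $x*y$ on passing under a sheet of color $y$ in the direction of its normal.

Thicken the projected surface in the normal direction to an immersion $j:L\times[0,1]\to B^3$, so that the thickened sheets cross like coordinate slabs. For $u\in B^3$, list the preimages $(v_1,t_1),\dots,(v_n,t_n)$ from the lowest sheet to the highest. Let $x_k$ be the color of the $k$-th sheet, read on the negative side of the sheets $k+1,\dots,n$. By (R0) and (R1), the formula
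$$\xi_{D,C}(u)=x_1^{t_1}\cdots x_n^{t_n}\tag{1}$$
defines a continuous map $B^3/\partial B^3\to BX$. This is the map of [FRS, N1], which sends the cube around a triple point to the 3-cell with the same colors. Its class in
$$\pi_3^Q(BX):=\mathrm{Im}\bigl(\pi_3(BX)\to\pi_3(B^QX)\bigr)$$
is denoted by $\Xi_X(L;C)$. For finite $X$, the *quandle homotopy invariant* is the formal sum $\Xi_X(L)=\sum_C[\Xi_X(L;C)]\in\mathbb Z[\pi_3^Q(BX)]$.

A 3-cocycle $\psi$ of $B^QX$ with local coefficients takes a value $\langle\psi,\alpha\rangle=\langle\alpha^*\psi,[S^3]\rangle$ on each $\alpha\in\pi_3(B^QX)$. As in [N1, §2.3], the *quandle cocycle invariant* of $\psi$ is the formal sum of the values $\langle\psi,\Xi_X(L;C)\rangle$.

### 2.3 Definition of the space $W_X$

We call a quotient $G$ of $\mathrm{As}(X)$ *admissible* if both $\varepsilon$ and the action on $X$ factor through $G$. Let $G_i\subset G$ be the stabilizer of $a_i$, and put $K_i=G_i\cap\ker\varepsilon$. Since $e_{a_i}$ is central in $G_i$, we have $G_i=K_i\times\mathbb Z$, with $\mathbb Z$ generated by $e_{a_i}$.

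**Definition 2.2.** Let $W_G$ be the double mapping cylinder of
$$BG\longleftarrow\bigsqcup_{i\in I}BG_i\longrightarrow\bigsqcup_{i\in I}BK_i,$$
where the maps are induced by the inclusions and the projections. For $G=\mathrm{As}(X)$ we write $W_X$.

Up to homotopy, $W_G$ is obtained by attaching each $BK_i\times D^2$ to $BG$ along $BK_i\times S^1$. It is simply connected, since the $e_{a_i}$ normally generate $G$. The equivalence $W_G/BG\simeq\bigvee_i\Sigma^2(BK_i)_+$ gives an exact sequence
$$\cdots\to\bigoplus_iH_{n-1}(K_i)\xrightarrow{\mu}H_n(G)\to H_n(W_G)\to\bigoplus_iH_{n-2}(K_i)\xrightarrow{\mu}H_{n-1}(G)\to\cdots,\tag{2}$$
where $\mu$ is the cross product with the circle $e_{a_i}$.

We next associate a map $f_C:S^4\to W_X$ with a coloring $C$ of $L$. Let $G=\mathrm{As}(X)$, let $\nu$ be a tubular neighborhood of $L$, and let $E$ be the exterior. Sending the Wirtinger generator of a sheet of color $x$ to $e_x$ gives a homomorphism $\rho_C:\pi_1(E)\to G$, and hence a covering of $E$ with fiber $X$. The coloring also gives a section of this covering over $\partial E$. On top of a sheet of color $x$, its value is obtained by transporting $x$ vertically from the base point. This is the usual identification of colorings with homomorphisms from the fundamental quandle [FR].

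Up to homotopy, $\bigsqcup BG_i\to BG$ is the covering with fiber $X$. So these data determine a map of pairs $(E,\partial E)\to(BG,\bigsqcup BG_i)$, up to homotopy, and it sends each meridian to some $e_{a_i}$. The composite $\partial E\to\bigsqcup BK_i$ kills the meridians and therefore extends over $\nu$. The extension is unique up to homotopy relative to $\partial E$, because $\nu$ is built from $\partial E$ with cells of dimension at least two. These maps together define $f_C$.

## 3 Results on $\pi_3^Q(BX)$ and on the invariant

### 3.1 Results for arbitrary quandles

We begin with the homotopy type of the quandle space.

**Theorem 3.1.** *Let $X$ be a quandle and let $G$ be admissible.*

(i) *$B_G^QX$ is a topological group whose classifying space is homotopy equivalent to $W_G$. The space $B^QX$ is the homotopy fiber of $BG\to W_G$.*

(ii) *$W_X$ is 2-connected, and $\pi_n(B^QX)\cong\pi_{n+1}(W_X)$ for $n\ge2$. In particular, $\pi_2(B^QX)\cong H_3(W_X)$.*

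(iii) *The map $\pi_n(BX)\to\pi_n(B^QX)$ is a split epimorphism for every $n\geq2$.*

Part (iii) is a homotopical counterpart of the splitting of rack homology due to Litherland and Nelson [LN]. It shows that $\pi_3^Q(BX)=\pi_3(B^QX)\cong\pi_4(W_X)$.

To describe this group, let $Sq^2_*:H_5(W_X;\mathbb Z_2)\to H_3(W_X;\mathbb Z_2)=H_3(W_X)\otimes\mathbb Z_2$ be the dual of the Steenrod square. We apply it to integral classes after reduction modulo 2. Let $\beta:H_5(W_X;\mathbb Z_2)\to H_4(W_X)$ be the Bockstein map.

**Theorem 3.2.** *Let $X$ be any quandle.*

(i) *There is an exact sequence*
$$H_5(W_X)\xrightarrow{Sq^2_*}H_3(W_X)\otimes\mathbb Z_2\xrightarrow{\ \eta^*\ }\pi_3^Q(BX)\xrightarrow{\ \mathfrak H\ }H_4(W_X)\longrightarrow0.$$
*Here $\eta^*$ is composition with $\eta$ on $H_3(W_X)=\pi_3(W_X)$, and $\mathfrak H$ is the Hurewicz map of $W_X$.*

(ii) *The extension is determined by the following rule: if $\mathfrak H(\alpha)=\beta(u)$, then $2\alpha=\eta^*(Sq^2_*u)$.*

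(iii) $\pi_3(BX)\cong\pi_3^Q(BX)\oplus H_2^Q(X)\oplus\bigoplus_{i\in I}\mathbb Z_2.$

**Example 3.3.** Let $X$ be the trivial quandle of order $\ell$. Then $\mathrm{As}(X)=\mathbb Z^\ell$ and $K_i\cong\mathbb Z^{\ell-1}$, and $\mu$ is onto in positive degrees. By (2), $H_3(W_X)$ and $H_4(W_X)$ are free of ranks $\binom\ell2$ and $2\binom\ell3$. The reduced mod 2 cohomology of $W_X$ comes from double suspensions of tori, so $Sq^2=0$. Hence
$$\pi_3^Q(BX)\cong\mathbb Z^{\ell(\ell-1)(\ell-2)/3}\oplus\mathbb Z_2^{\ell(\ell-1)/2}.$$
The rank agrees with [N1, Theorem 3.1], and the whole group agrees with Sanderson's link bordism group (see [CKSS]).

### 3.2 Results for Alexander quandles

For a connected quandle with base point $a$, we have the *shadow map* $\mathrm{sh}:\pi_3^Q(BX)\to H_4^Q(X)$. It lifts a sphere to $B_X^QX$ at the vertex $a$, takes its homology class, and reads each cell $(y;x_1,x_2,x_3)$ as $(y,x_1,x_2,x_3)$. Evaluating 4-cocycles on $\mathrm{sh}(\Xi_X(L;C))$ gives the shadow cocycle invariants.

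**Theorem 3.4.** *Let $X$ be a connected generalized Alexander quandle of odd order. Put $A=H_2^Q(X)$ and $\Pi=\pi_2(B^QX)$. There are isomorphisms of finite groups of odd order*
$$H_3^Q(X)\cong\Pi\oplus\Lambda^2A,\qquad H_4^Q(X)\cong\pi_3^Q(BX)\oplus(\Pi\otimes A)\oplus H_3(A).$$
*The summand $\pi_3^Q(BX)$ is included by the shadow map.*

Finite abelian groups can be cancelled from direct sums. So the groups $H_n^Q(X)$ with $n\le4$ determine $\pi_3^Q(BX)$ and $\pi_3(BX)$. Moreover, a retraction of $\mathrm{sh}$ is represented by a 4-cocycle, and $\Xi_X(L)$ is the shadow cocycle invariant of this single cocycle. For regular Alexander quandles, the first isomorphism is [N1, Theorem 3.9].

**Corollary 3.5.** *Let $X=\mathbb Z_m[T]/(T-\omega)$, where $\omega$ and $1-\omega$ are units of $\mathbb Z_m$. Put $d=\gcd(m,\omega+1)$. Then $\pi_2(B^QX)\cong\pi_3^Q(BX)\cong\mathbb Z_d$.*

*Proof.* The number $m$ is odd. Take the admissible group $G=\mathbb Z_m\rtimes\mathbb Z$ of §5.2, for which $H_n(W_G)=H_n(G)$ when $n\ge2$. The generator of $\mathbb Z$ acts on $H_3(\mathbb Z_m)\cong\mathbb Z_m$ by $\omega^2$. So the Wang sequence gives $H_2(G)=0$ and $H_3(G)\cong H_4(G)\cong\mathbb Z_d$. By Theorem 3.1(i), $B_G^QX$ is simply connected, and hence $G=\mathrm{As}(X)$. Now apply Theorems 3.1(ii) and 3.2(i). □

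For regular $X$ this also follows from [N1] and [N3]. The pair $(m,\omega)=(9,2)$ gives a quandle that is not regular.

The next example shows that Theorem 3.4 fails for even order, since the shadow map kills the image of $\eta^*$. Let $Q_8$ be the quaternion group.

**Proposition 3.6.** *Let $X=\mathbb Z_2[T]/(T^2+T+1)$ be the tetrahedral quandle. Then $\mathrm{As}(X)\cong Q_8\rtimes\mathbb Z$, and*
$$H_3(W_X)\cong\mathbb Z_8\oplus\mathbb Z_2,\qquad H_4(W_X)\cong\mathbb Z_4,\qquad\pi_3^Q(BX)\cong\mathbb Z_4\oplus\mathbb Z_2\oplus\mathbb Z_2.$$
*If $v\in H_3(W_X)$ is the image of a generator of $H_3(Q_8)$, then $\eta^*(v)\ne0$.*

### 3.3 Results on the invariant

**Theorem 3.7.** *With a suitable choice of sign, the isomorphism $\pi_3^Q(BX)\cong\pi_4(W_X)$ sends $\Xi_X(L;C)$ to $[f_C]$ for every linked surface $L$ and every $X$-coloring $C$.*

In particular, $\mathfrak H(\Xi_X(L;C))=(f_C)_*[S^4]$. This class is exactly what cocycles measure.

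**Corollary 3.8.** *For $\alpha\in\pi_3^Q(BX)$, the following are equivalent:*

(a) *$\langle\psi,\alpha\rangle=0$ for every 3-cocycle $\psi$ with any local coefficients;*

(b) *$\mathfrak H(\alpha)=0$ in $H_4(W_X)$;*

(c) *$\alpha$ lies in the image of $\eta^*$.*

*Proof.* Let $C_*$ be the cellular complex of the universal covering $\mathcal G\simeq\Omega W_X$ of $B^QX$. A 3-cocycle with local coefficients is an $\mathrm{As}(X)$-equivariant homomorphism defined on $C_3/\partial C_4$, and the identity map is one of them. So (a) means that $\alpha$ vanishes in $H_3(\mathcal G)$. As $W_X$ is 2-connected, the homology suspension $H_3(\Omega W_X)\to H_4(W_X)$ is an isomorphism. This proves that (a) is equivalent to (b). The equivalence with (c) is Theorem 3.2(i). □

Now let $L$ be a 2-knot, that is, an embedded sphere. Let $M_L=E\cup(D^3\times S^1)$ be the result of surgery on $L$, and let $V\subset M_L$ be a capped-off Seifert hypersurface. A coloring gives a map $M_L\to B\mathrm{As}(X)\subset W_X$, which we also denote by $\rho_C$.

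The *Gluck twist* $L^*$ is the knot obtained by regluing $S^2\times D^2$ to $E$ by the nontrivial loop in $SO(3)$. We keep the orientations of $E$ and of the meridian. Then $L$ and $L^*$ have the same fundamental quandle, and hence the same colorings.

**Theorem 3.9.** *Let $X$ be a quandle and let $C$ be an $X$-coloring of a 2-knot $L$.*

(i) $\mathfrak H(\Xi_X(L;C))=(\rho_C)_*[M_L]\in H_4(W_X)$.

(ii) *If the ambient manifold of $L^*$ is diffeomorphic to $S^4$, then*
$$\Xi_X(L^*;C)=\Xi_X(L;C)+\eta^*\bigl((\rho_C)_*[V]\bigr).$$

By (i) and Corollary 3.8, every cocycle invariant of a 2-knot is determined by the Dijkgraaf–Witten classes $(\rho_C)_*[M_L]\in H_4(\mathrm{As}(X))$. The homotopy invariant contains more.

**Corollary 3.10.** *Let $L$ be the 3-twist-spun trefoil. Then $L$ and $L^*$ have the same quandle cocycle invariants, for all finite quandles and all local coefficients. For the tetrahedral quandle $X$, however, $\Xi_X(L)\ne\Xi_X(L^*)$.*

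*Proof.* The Gluck twist of a twist-spun knot lies in the standard $S^4$ [Gor]. So the first assertion follows from Theorem 3.9(ii) and Corollary 3.8.

By Zeeman's theorem [Zee], $L$ is fibered, and the closed fiber $V$ is the 3-fold cyclic branched covering of the trefoil, namely $S^3/Q_8$. Thus the knot group has commutator subgroup $Q_8$. The Alexander module is $\mathbb Z_2^2$ with $1-T$ invertible, so it is isomorphic to $X$. The colorings therefore form the group $X\oplus\mathrm{Hom}_{\mathbb Z[T^{\pm1}]}(X,X)$ of order 16.

The four constant colorings contribute $0$, since the quandle space of a point is a circle. The inner automorphism group of $X$ has order 12 and is sharply 2-transitive. Hence it permutes the twelve other colorings transitively, and their maps $f_C$ are homotopic. Let $\alpha$ be their common class.

Any two distinct elements generate $X$. So for a nonconstant $C$ the map $\rho_C$ is onto $Q_8\rtimes\mathbb Z$, and it restricts to an isomorphism of commutator subgroups. Hence $v=(\rho_C)_*[V]$ is the image of a generator of $H_3(Q_8)$. We obtain
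$$\Xi_X(L)=4[0]+12[\alpha],\qquad\Xi_X(L^*)=4[0]+12[\alpha+\eta^*(v)],$$
and $\eta^*(v)\ne0$ by Proposition 3.6. □

## 4 Proof of Theorem 3.1

We fix an admissible group $G$. In §4.1 we identify $B_G^QX$ with an amalgamated product. In §4.2 we compute the classifying spaces of $B_GX$ and $B_G^QX$ by one argument, and in §4.3 we compare them.

### 4.1 The group structure

Clauwens [Cla, §2.5] made $B_GX$ into a topological monoid by
$$(g;x_1^{s_1}\cdots x_m^{s_m})\,(h;y_1^{t_1}\cdots y_n^{t_n})=(gh;(x_1\cdot h)^{s_1}\cdots(x_m\cdot h)^{s_m}y_1^{t_1}\cdots y_n^{t_n}).\tag{3}$$
This product respects (Q), so it descends to $B_G^QX$. Both monoids are connected, and their vertices form the group $G$.

Let $\Gamma$ be the abstract group obtained by amalgamating $G$ with each $K_i\times\mathbb R$ along $G_i=K_i\times\mathbb Z$.

**Lemma 4.1.** *$B_G^QX$ is a topological group, and its underlying group is $\Gamma$.*

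*Proof.* For $x=a_i\cdot g$ and $t\in\mathbb R$, put $x^t=g^{-1}(1,t)g\in\Gamma$, where $(1,t)\in K_i\times\mathbb R$. This is independent of $g$, because $G_i$ commutes with $(1,t)$. We have
$$x^0=1,\qquad x^1=e_x,\qquad x^sx^t=x^{s+t},\qquad x^tg=g(x\cdot g)^t.$$
Hence $(g;x_1^{t_1}\cdots x_n^{t_n})\mapsto gx_1^{t_1}\cdots x_n^{t_n}$ is a well-defined surjective homomorphism $B_G^QX\to\Gamma$.

Call an expression *reduced* if $0<t_j<1$ and $x_j\ne x_{j+1}$ for all $j$. Every point of $B_G^QX$ has a reduced expression. Indeed, if $x_j=x_{j+1}$, then (Q) allows us to make $t_{j+1}$ equal to $0$ or $1$, after which (R0) or (R1) shortens the expression.

For injectivity, we show that an element $\gamma\in\Gamma$ has only one reduced expression. Let $\Gamma$ act from the right on its Bass–Serre tree [Ser, I.4], and let $o$ be the vertex corresponding to $G$. The neighbors of $o$ are vertices $v_x$ indexed by $x\in\bigsqcup G_i\backslash G=X$. The element $x^t$ fixes $v_x$, and the neighbors of $v_x$ are the distinct vertices $ox^t$ with $0\le t<1$. A reduced expression of $\gamma$ thus gives a path without backtracking
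$$o,\quad v_{x_n},\quad ox_n^{t_n},\quad v_{x_{n-1}}x_n^{t_n},\quad ox_{n-1}^{t_{n-1}}x_n^{t_n},\quad\dots,\quad o\gamma.$$
Such a path in a tree is unique. It determines $x_n,t_n,x_{n-1},\dots$ in turn, and finally $g$.

Inversion is continuous on each cube, because $(x^t)^{-1}=e_x^{-1}x^{1-t}$. □

### 4.2 The classifying spaces

Let $\mathcal M$ be either $B_GX$ or $B_G^QX$. Let $P_i\subset\mathcal M$ be the union of the cubes $(h;a_i,\dots,a_i)$ with $h\in G_i$. It is a subcomplex and a submonoid, and $P_i=K_i\times R$, where $R$ is the corresponding monoid for the one-point quandle and the group $\mathbb Z$.

In the quandle case $R=\mathbb R$. In the rack case $R$ is the universal covering of the James monoid on $S^1$. The classifying space of the James monoid is $S^2$, so $BR$ is its 2-connected cover. Thus
$$BR\simeq\mathrm{pt}\ \text{ in the quandle case},\qquad BR\simeq S^3\ \text{ in the rack case}.\tag{4}$$
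Let $U(\mathcal M)$ be the double mapping cylinder of $BG\leftarrow\bigsqcup BG_i\to\bigsqcup BP_i$.

**Proposition 4.2.** *The natural map $U(\mathcal M)\to B\mathcal M$ is a homotopy equivalence.*

For connected $X$, the rack case is a variant of [N3, Theorem 2.1], which is proved there with amalgams of simplicial groups. The proof below is a chain-level version of the contractibility of the Bass–Serre tree.

*Proof.* Both spaces are simply connected CW complexes, since $\mathcal M$ is connected and $\pi_1(BP_i)=K_i$. It therefore suffices to show that the homotopy fiber is acyclic.

Let $J$ be one of the grouplike monoids $G$, $G_i$, $P_i$. The homotopy fiber of $BJ\to B\mathcal M$ is the two-sided bar construction $B(*,J,\mathcal M)$ [May, §§7–8]. Taking homotopy fibers over a fixed base commutes with double mapping cylinders [Pup]. So the fiber in question is the double mapping cylinder $\mathcal T$ of
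$$B(*,G,\mathcal M)\longleftarrow\bigsqcup_iB(*,G_i,\mathcal M)\longrightarrow\bigsqcup_iB(*,P_i,\mathcal M).\tag{5}$$
The product (3) is cellular. Hence the cellular complex of $B(*,J,\mathcal M)$ is the algebraic bar construction $B(\mathbb Z,C_*J,C_*\mathcal M)$ [May, §13].

The complex $C_*\mathcal M$ has a basis $(g;w)$, where $g\in G$ and $w$ is a word in $X$. In the quandle case, all words from now on are nondegenerate. For $y\in X_i$, choose $g_y\in G$ with $a_i\cdot g_y=y$. Formula (3) gives
$$(h;\underbrace{a_i,\dots,a_i}_{k})\,(g_y;w)=(hg_y;\underbrace{y,\dots,y}_{k},w)\qquad(h\in G_i),$$
where $k\le1$ in the quandle case. Consequently $C_*\mathcal M$ is a free graded left $C_*J$-module, with the following bases:

- for $J=G$, the elements $(1;w)$;
- for $J=G_i$, the elements $(g_y;w)$ with $y\in X_i$;
- for $J=P_i$, the elements $(g_y;w)$ such that $y\in X_i$ and $w$ does not begin with $y$.

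Everything is nonnegatively graded, so filtering by the degrees of the basis elements shows that these modules are semifree. Therefore the natural map $B(\mathbb Z,C_*J,C_*\mathcal M)\to\mathbb Z\otimes_{C_*J}C_*\mathcal M$ is a quasi-isomorphism. We may thus replace the chains of (5) by a diagram of complexes
$$C'\xleftarrow{\ \lambda\ }C\xrightarrow{\ \kappa\ }C''.$$
Here $C'$ has the words $w$ as a basis, $C$ has the pairs $(y;w)$ with $y\in X$ as a basis, and $\lambda(y;w)=w$. The map $\kappa$ is surjective, and its kernel is spanned by the pairs $(y;w)$ in which $w$ begins with $y$.

It follows that $H_*(\mathcal T)$ is the homology of the mapping cone of $\lambda:\ker\kappa\to C'$. Every nonempty word has exactly one first letter. So this map is injective, and its cokernel is the group $\mathbb Z$ spanned by the empty word. Hence $\mathcal T$ is acyclic. □

In the quandle case, $(y;w)\mapsto(y,w)$ identifies $C''$ with the quandle complex of $X$ shifted by one degree, up to the sign of the differential. So the proof also gives
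$$H_{n+1}^Q(X)\cong\bigoplus_iH_n\bigl(B(*,P_i,B_G^QX)\bigr).\tag{6}$$
The space $B(*,P_i,B_G^QX)$ fibers over $BP_i\simeq BK_i$ with fiber $B_G^QX$. Two consequences will be needed.

**Lemma 4.3.** (i) *If $G=\mathrm{As}(X)$, then $H_2^Q(X)\cong\bigoplus_iH_1(K_i)$.*

(ii) *If $X$ is connected with base point $a$ and $K=1$, then $(g;w)\mapsto(a\cdot g,w)$ induces $H_n(B_G^QX)\cong H_{n+1}^Q(X)$ for all $n\ge0$.*

*Proof.* In (i) the fiber is simply connected, so the total space has fundamental group $K_i$. In (ii) the base is contractible. Now use (6). □

Part (i) is originally due to Eisermann [Eis].

### 4.3 Proof of Theorem 3.1

*Proof.* (i) The projections $K_i\times\mathbb R\to K_i$ give $U(B_G^QX)\simeq W_G$. So the first assertion follows from Lemma 4.1 and Proposition 4.2. The homotopy fiber of $BG\to W_G$ is then $B(*,G,B_G^QX)\simeq G\backslash B_G^QX=B^QX$.

(ii) For $G=\mathrm{As}(X)$, the space $B_G^QX\simeq\Omega W_X$ is the universal covering of $B^QX$.

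(iii) Keep $G=\mathrm{As}(X)$. Let $Z$ and $Z^Q$ be the mapping cylinders of $B\mathbb Z\to BR$ in the rack case and in the quandle case. Then
$$U(B_GX)=BG\cup\bigsqcup_i(BK_i\times Z),\qquad U(B_G^QX)=BG\cup\bigsqcup_i(BK_i\times Z^Q),$$
where the gluing is along the spaces $BK_i\times B\mathbb Z$. By (4), $Z$ is simply connected and $Z^Q$ is contractible. Hence there is a map $Z^Q\to Z$ relative to $B\mathbb Z\simeq S^1$, and the composite $Z^Q\to Z\to Z^Q$ is homotopic to the identity relative to $B\mathbb Z$. We obtain a homotopy section
$$s:U(B_G^QX)\longrightarrow U(B_GX)\tag{7}$$
of the natural map. By Proposition 4.2, looping $s$ gives a homotopy section of the map $B_GX\to B_G^QX$ between the universal coverings. □

## 5 Proofs of Theorems 3.2 and 3.4 and of Proposition 3.6

### 5.1 Proof of Theorem 3.2

*Proof.* (i) For any 2-connected complex $W$, Whitehead's exact sequence [Whi] reads
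$$H_5(W)\xrightarrow{Sq^2_*}\pi_3(W)\otimes\mathbb Z_2\xrightarrow{\eta^*}\pi_4(W)\longrightarrow H_4(W)\longrightarrow0.$$
Apply it to $W_X$ and use Theorem 3.1.

(ii) Suppose $\mathfrak H(\alpha)=\beta(u)$. Then $\mathfrak H(2\alpha)=0$, so $2\alpha=\eta^*(c)$ for some $c\in\pi_3(W_X)$. The map $(c,\alpha):S^3\vee S^4\to W_X$ thus extends over a 5-cell attached by $\eta$ on $S^3$ and by degree 2 on $S^4$. This cell gives a class $u'\in H_5(W_X;\mathbb Z_2)$ with $\beta(u')=\mathfrak H(\alpha)$. Since $Sq^2$ detects $\eta$, we have $Sq^2_*u'=c$ modulo 2. The difference $u-u'$ lifts to an integral class, so $\eta^*Sq^2_*(u-u')=0$ by (i). This proves the rule.

For an $\mathbb F_2$-vector space $F$ and an abelian group $H$, doubling in the middle group identifies $\mathrm{Ext}(H,F)$ with $\mathrm{Hom}(\ker(2:H\to H),F)$. The image of $\beta$ is this kernel for $H=H_4(W_X)$. Hence the rule determines the extension.

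(iii) Let $G=\mathrm{As}(X)$, put $U=U(B_GX)$, and regard the section (7) as an inclusion $W_X\subset U$. Then
$$\pi_3(BX)\cong\pi_4(U)\cong\pi_4(W_X)\oplus\pi_4(U,W_X).$$
Both $U$ and $W_X$ are 2-connected. So $\pi_4(U,W_X)\cong\pi_4(U/W_X)$ by homotopy excision [Hat, Proposition 4.28]. The construction of $s$ and (4) show that $U/W_X\simeq\bigvee_i\Sigma^3(BK_i)_+$. By the Freudenthal theorem, its fourth homotopy group is stable, and hence equals
$$\bigoplus_i\pi_1^s\bigl((BK_i)_+\bigr)\cong\bigoplus_i\bigl(\mathbb Z_2\oplus H_1(K_i)\bigr).$$
Lemma 4.3(i) completes the proof. □

### 5.2 Proof of Theorem 3.4

Let $X=(N,\phi)$ be a connected generalized Alexander quandle. Put $G=N\rtimes\langle\tau\rangle$, where $\tau$ has infinite order and $\tau^{-1}n\tau=\phi(n)$. Identify $X$ with $\langle\tau\rangle\backslash G$. Then $e_y\mapsto y^{-1}\tau y$ defines a homomorphism $\mathrm{As}(X)\to G$ compatible with the actions on $X$. Its image contains $\tau$ and is transitive on $X$, so it is all of $G$. Thus $G$ is admissible and $K=1$. By (2) and Lemma 4.3(ii),
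$$H_n(W_G)\cong H_n(G)\quad(n\ge2),\qquad H_n(\Omega W_G)\cong H_{n+1}^Q(X)\quad(n\ge0).\tag{8}$$
We will split off the fundamental group of $\Omega W_G$ in low degrees.

**Lemma 5.1.** *Let $W$ be a simply connected space such that $A=\pi_2(W)$ is finite of odd order. There are a connected complex $F$ with $\pi_1(F)=A$ and $\pi_2(F)=\pi_3(F)=0$, and a map $F\to\Omega W$ inducing an isomorphism on $\pi_1$.*

*Proof.* Decompose $A$ into cyclic summands $\mathbb Z_q$, where each $q$ is a power of an odd prime $p$. Let $F_q$ be the 4-skeleton of the infinite lens space $B\mathbb Z_q$.

By [Hat, Proposition 4I.3], $\Sigma B\mathbb Z_q$ is homotopy equivalent to a wedge of $p-1$ complexes, the $k$-th of which has reduced homology only in degrees congruent to $2k$ modulo $2p-2$. The first complex is simply connected. It has $H_2=\mathbb Z_q$ and no other reduced homology below degree $2p\ge6$. So it has a cell structure whose 5-skeleton is $S^2\cup_qe^3$. Cellular approximation of the projection gives a map $\Sigma F_q\to S^2\cup_qe^3$ which is an isomorphism on $H_2$.

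Compose this with a map $S^2\cup_qe^3\to W$ extending a generator of the summand $\mathbb Z_q\subset A$, and take the adjoint $F_q\to\Omega W$. Let $F$ be the product of the $F_q$ over all summands, and multiply these maps in $\Omega W$. □

*Proof of Theorem 3.4.* By (8) and the Wang sequence, the reduced homology groups of $W_G$ are finite of odd order. By Serre's theorem, so are its homotopy groups. Put $\mathcal G=B_G^QX\simeq\Omega W_G$. Then $\pi_1(\mathcal G)=H_1(\mathcal G)\cong A$ by (8).

The universal covering $\widetilde{\mathcal G}\simeq\Omega W_X$ has $H_2(\widetilde{\mathcal G})=\Pi$. Since $\Pi\otimes\mathbb Z_2=0$, Theorem 3.2(i) and the homology suspension show that the Hurewicz map $\pi_3^Q(BX)\to H_3(\widetilde{\mathcal G})\cong H_4(W_X)$ is an isomorphism.

Multiply the covering projection by the map of Lemma 5.1 to obtain
$$\widetilde{\mathcal G}\times F\longrightarrow\mathcal G.\tag{9}$$
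This map is bijective on $\pi_n$ for $n\le3$ and surjective on $\pi_4$. So it is bijective on $H_n$ for $n\le3$. Likewise $H_n(F)=H_n(A)$ for $n\le3$. The Künneth formula now gives
$$H_2(\mathcal G)\cong\Pi\oplus\Lambda^2A,\qquad H_3(\mathcal G)\cong\pi_3^Q(BX)\oplus(\Pi\otimes A)\oplus H_3(A).$$
By Lemma 4.3(ii), these groups are $H_3^Q(X)$ and $H_4^Q(X)$, and the Hurewicz map of $\mathcal G$ becomes the shadow map. □

### 5.3 Proof of Proposition 3.6

*Proof.* Let $\phi$ be an automorphism of $Q_8$ of order 3, and put $G=Q_8\rtimes\langle\tau\rangle$. We identify $X$ with $Q_8/\{\pm1\}$. As in §5.2, $e_y\mapsto y^{-1}\tau y$ defines a homomorphism $\mathrm{As}(X)\to G$. It is onto, because no proper subgroup of $Q_8$ maps onto $X$. By Theorem 3.1(i) and (8), the kernel of the composite $\mathrm{As}(X)\to G\to X\rtimes\mathbb Z$ is $H_2(X\rtimes\mathbb Z)\cong\mathbb Z_2$. Hence $\mathrm{As}(X)=G$, as is well known, and $K=\{\pm1\}$.

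The groups $H_n(Q_8)$ for $n=1,2,3,4$ are $\mathbb Z_2^2,\ 0,\ \mathbb Z_8,\ 0$. The map $1-\phi_*$ is invertible on $H_1$. It is zero on $H_3$, since $\mathbb Z_8$ has no automorphism of order 3. The Wang sequence gives
$$H_2(G)=0,\qquad H_3(G)\cong H_3(Q_8)\cong H_4(G).$$
By naturality of that sequence, $\mu:H_3(K)\to H_4(G)$ corresponds to the map $H_3(K)\to H_3(Q_8)$ induced by the inclusion. This sends $[\mathbb{RP}^3]$ to $4[S^3/Q_8]$. Thus (2) gives $H_4(W_X)\cong\mathbb Z_4$ and an exact sequence
$$0\to H_3(Q_8)\to H_3(W_X)\to H_1(K)\to0.\tag{10}$$

We now find two classes in $H^3(W_X;\mathbb Z_2)$. Let $c_1$ be the pullback of the generator of $H^1(K;\mathbb Z_2)$ under $W_X\to\Sigma^2(BK)_+$. It is nonzero by (10), and it vanishes on $H_3(Q_8)$. Also $Sq^2c_1=0$, since $Sq^2$ vanishes in degree one.

Next put $S=Q_8\rtimes\mathbb Z_3$. Let $W'$ be the double mapping cylinder of $BS\leftarrow B(K\times\mathbb Z_3)\to BK$. The right-hand map is a mod 2 homology equivalence, so
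$$H^*(W';\mathbb Z_2)\cong H^*(S;\mathbb Z_2)\cong H^*(Q_8;\mathbb Z_2)^{\phi}.$$
This is $\mathbb Z_2$ in degree 3. It vanishes in degree 1, and hence in degree 5 by periodicity. Let $c_2$ be the pullback of the class of degree 3 under the natural map $W_X\to W'$. Then $c_2(v)\ne0$ and $Sq^2c_2=0$.

By (10), the independent classes $c_1,c_2$ form a basis, and $H_3(W_X)\cong\mathbb Z_8\oplus\mathbb Z_2$. Therefore $Sq^2_*=0$ on $H_5(W_X;\mathbb Z_2)$. By Theorem 3.2, $\eta^*$ is injective on $H_3(W_X)\otimes\mathbb Z_2\cong\mathbb Z_2^2$ and the extension splits. Finally, $c_2(v)\neq0$ gives $\eta^*(v)\ne0$. □

## 6 Proofs of Theorems 3.7 and 3.9

In this section $G=\mathrm{As}(X)$, $\mathcal G=B_G^QX$ and $U=U(\mathcal G)\simeq W_X$. The idea is to read (1) as the holonomy along a vertical line. Stopping at an intermediate height then gives a null-homotopy of $\xi_{D,C}$ in the space $\mathcal T$ of (5), and this null-homotopy projects to $f_C$.

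### 6.1 Proof of Theorem 3.7

*Proof.* The projection $p:\mathcal T\to U$ is the pullback of the universal $\mathcal G$-bundle, and $\mathcal T$ is contractible by Proposition 4.2. The part over $BG$ is $\mathcal T_0=B(*,G,\mathcal G)\simeq B^QX$. Up to sign, the isomorphism of Theorem 3.1(ii) is the composite
$$\pi_3(\mathcal T_0)\xleftarrow[\cong]{\ \partial\ }\pi_4(\mathcal T,\mathcal T_0)\xrightarrow[\cong]{\ p_*\ }\pi_4(U,BG)\xleftarrow[\cong]{}\pi_4(U).\tag{11}$$

For $J=G,G_i,P_i$, the map $\mathcal G\to J\backslash\mathcal G$ is a principal bundle. For the discrete groups it is a covering. For $P_i$, extend $\varepsilon$ to $\mathcal G\to\mathbb R$ by $x^t\mapsto t$, and let $\mathcal G_0$ be the kernel. Then $(\gamma,t)\mapsto a_i^t\gamma$ is a homeomorphism $\mathcal G_0\times\mathbb R\to\mathcal G$, equivariant under $K_i\times\mathbb R$, which proves the claim. Hence (5) maps by weak equivalences to the diagram
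$$B^QX=G\backslash\mathcal G\ \longleftarrow\ B_X^QX=\bigsqcup_iG_i\backslash\mathcal G\ \longrightarrow\ \bigsqcup_iP_i\backslash\mathcal G.\tag{12}$$
The right-hand map sends $(x;x^tw)$ and $(x;w)$ to the same point, since $gx^t=a_i^tg$ when $x=a_i\cdot g$.

We use the notation of §2.2. Let $z(v)$ be the height of $v\in L$. If the thickening is thin and $\delta>0$ is small, we can take
$$\nu=\{(j(v,t),\,z(v)+r)\mid v\in L,\ 0\le t\le1,\ |r|\le\delta\}$$
as the tubular neighborhood. Its boundary consists of the top face $r=\delta$, the bottom face $r=-\delta$, and the side faces $t=0,1$. Put $B^4=B^3\times[0,1]$ and $E'=B^4\setminus\mathrm{int}\,\nu$. The vertical line over $u\in B^3$ meets $\nu$ in $n$ disjoint segments, which correspond to the factors of (1). We define three maps.

- $F_E:E'\to B^QX$ sends a point over $u$ to $x_k^{t_k}\cdots x_n^{t_n}$, where $k,\dots,n$ are the segments lying entirely at or above that point.
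- $F_\partial:\partial\nu\to B_X^QX$ sends a point of the $k$-th segment to $(x_k;x_k^{t_k}\cdots x_n^{t_n})$ if it is on the bottom face, and to $(x_k;x_{k+1}^{t_{k+1}}\cdots x_n^{t_n})$ if it is on another face.
- $F_\nu:\nu\to\bigsqcup P_i\backslash\mathcal G$ sends a point of the $k$-th segment to the image of $(x_k;x_{k+1}^{t_{k+1}}\cdots x_n^{t_n})$.

These maps are continuous. Indeed, when $u$ leaves the slab of a sheet below the given point, the formulas do not change. When it leaves the slab of a sheet above the point, they change by (R0) or (R1). Along a side face we have $t_k\in\{0,1\}$, and the leading factor $x_k^{t_k}$ may be deleted; for $F_\partial$ this uses $x_k*x_k=x_k$.

The three maps form a map from the diagram $E'\leftarrow\partial\nu\to\nu$ to (12). Since $(E',\partial\nu)$ and $(\nu,\partial\nu)$ are CW pairs, it lifts to (5) up to a homotopy of maps of diagrams. Taking double mapping cylinders gives $F:(B^4,\partial B^4)\to(\mathcal T,\mathcal T_0)$.

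The map $F_E$ equals $\xi_{D,C}$ on $B^3\times\{0\}$ and is constant on the rest of $\partial B^4$. So $\partial[F]=\Xi_X(L;C)$, up to a sign fixed by the orientation conventions. As $BG$ is aspherical, $p\circ F$ extends to a map $f:S^4\to U$ which sends the complement of $B^4$ into $BG$. Then (11) sends $\partial[F]$ to $[f]$.

It remains to identify $f$. It maps $E$, $\partial E$ and $\nu$ to $BG$, $\bigsqcup BG_i$ and $\bigsqcup BP_i$, respectively. The associated $G$-covering of $E'$ is pulled back by $F_E$, and the associated section over $\partial E$ is $F_\partial$. Take a point of a sheet of color $x$, away from the double curves. The map $F_E$ sends the Wirtinger loop at this point to the edge $t\mapsto x^t$, so the monodromy is $\rho_C$. Moreover, $F_E$ is constant on the vertical path down to the top face, and there $F_\partial$ takes the value $x\in X\subset B_X^QX$. These are the data which define $f_C$. By the uniqueness noted in §2.3, $f\simeq f_C$. □

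### 6.2 Proof of Theorem 3.9

The two gluings of $S^2\times D^2$ correspond to the two spin structures of $M_L$, as is familiar from the study of knots with the same exterior (cf. [Gor, HP]). We use this fact in framed bordism.

*Proof.* (i) We use the model $W_X=BG\cup\bigsqcup(BK_i\times D^2)$. Since $L$ is simply connected, we may choose $f_C$ to be the projection of $\nu=S^2\times D^2$ onto a disc $\mathrm{pt}\times D^2$. Let
$$\mathcal W=(S^4\times[0,1])\cup(D^3\times D^2)$$
be the trace of the surgery on $L$. The same projection extends $f_C$ over $\mathcal W$, and the restriction to the other end $M_L$ is $\rho_C$. Hence $(f_C)_*[S^4]=(\rho_C)_*[M_L]$. Now apply Theorem 3.7.

(ii) Since $W_X$ is 2-connected, $\pi_4(W_X)$ is stable, so it injects into the framed bordism group $\Omega_4^{\mathrm{fr}}(W_X)$. The oriented sphere $S^4$ has a unique stable framing, because $\pi_4(SO)=0$. This framing extends over $\mathcal W$, because $\pi_2(SO)=0$. Let $\varphi$ be the induced framing of $M_L$. By Theorem 3.7 and the proof of (i),
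$$\Xi_X(L;C)=[M_L,\varphi,\rho_C]\in\Omega_4^{\mathrm{fr}}(W_X).$$

Seen from the other end, $\mathcal W$ is obtained from $M_L\times[0,1]$ by attaching a 2-handle along the circle $0\times S^1\subset D^3\times S^1$. The trace $\mathcal W^*$ for $L^*$ is obtained by attaching a 2-handle along the same circle with the other normal framing.

Let $\varphi^*$ be obtained by twisting $\varphi$ by the generator of $\pi_1(SO)$ across a collar $V\times[0,1]\subset M_L$. The hypersurface $V$ meets the circle once, and $\pi_1(SO(3))\to\pi_1(SO)$ is an isomorphism. So $\varphi^*$ extends over $\mathcal W^*$. The map $\rho_C$ extends as in (i), and we obtain
$$\Xi_X(L^*;C)=[M_L,\varphi^*,\rho_C].$$

We may assume that $\varphi$ and $\rho_C$ are constant in the direction of the collar. An interval with the twisted stable framing is framed bordant, relative to its ends, to the disjoint union of an untwisted interval and a framed circle representing $\eta$. Multiply this bordism by $V$, and extend it by the product bordism on the rest of $M_L$. This gives
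$$[M_L,\varphi^*,\rho_C]=[M_L,\varphi,\rho_C]+[V,\varphi,\rho_C]\cdot\eta.$$
Finally, $\Omega_3^{\mathrm{fr}}(W_X)=\pi_3^s\oplus H_3(W_X)$, and the second component of $[V,\varphi,\rho_C]$ is $(\rho_C)_*[V]$. The first component contributes nothing, since $\pi_4^s=0$. So the last term is $\eta^*((\rho_C)_*[V])$. □

## A Appendix: $\pi_3^Q(BX)\otimes\mathbb F_p$ for products of dihedral quandles

Let $p$ be an odd prime and let $X=(\mathbb Z_p[T]/(T+1))^h$. For $h\ge2$ we have $H_2^Q(X)\ne0$, so [N1, Theorem 3.5] does not apply.

**Proposition A.1.**
$$\dim_{\mathbb F_p}\bigl(\pi_3^Q(BX)\otimes\mathbb F_p\bigr)=\frac{h\,(8h^5+125h^3-90h^2+47h+270)}{360}.$$

The first values are $1,7,41,169$. The space $Y$ in the proof is also used in [Cla, N3], and the weight grading is borrowed from Benson and Greenlees [BeG].

*Proof.* All homology in this proof has coefficients in $\mathbb F_p$, and $P_Z(t)$ is the Poincaré series of a space $Z$. Put $G=X\rtimes\mathbb Z$, $\Delta=X\rtimes\mathbb Z_2$ and $Y=B\Delta/B\mathbb Z_2$. The space $Y$ is simply connected, and $B\Delta\to Y$ is a homology equivalence.

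The inclusion $G\to\Delta\times\mathbb Z$ is also a homology equivalence. Hence so is the induced map of simply connected spaces $W_G\to(Y\times S^1)/(\mathrm{pt}\times S^1)$. The target retracts onto $Y$, and by [Pup] the homotopy fiber of the retraction is the join $S^1*\Omega Y\simeq\Sigma^2\Omega Y$. The Bott–Samelson theorem gives
$$P_{\Omega W_G}=\frac{P_{\Omega Y}}{1-t(P_{\Omega Y}-1)}.\tag{13}$$

The ring $\mathcal R=H^*(Y)$ is spanned by the monomials of even length in $\Lambda[x_1,\dots,x_h]\otimes\mathbb F_p[y_1,\dots,y_h]$, where $\deg x_j=1$ and $\deg y_j=2$. It is a Veronese subalgebra of a Koszul algebra, and hence is Koszul [PP, Chapter 3]. Let $a$ and $b$ count the $x$'s and the $y$'s. Then $\mathrm{Tor}_s^{\mathcal R}(\mathbb F_p,\mathbb F_p)$ is concentrated in $a+b=2s$. In the Eilenberg–Moore spectral sequence for $\Omega Y$, such a class has total degree $a+2b-s=(a+3b)/2$. Taking the Euler characteristic of the bar complex, we find that the $E_2$-term has Poincaré series $1/f$, where
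$$f(t)=\sum_{a+b\ \mathrm{even}}(-1)^{(a+b)/2}\binom ha\binom{h+b-1}{b}\,t^{(a+3b)/2}.$$

We claim that the spectral sequence collapses. Let $g_j$ be the standard generators of the group $X$, and put $z_j=g_j-g_j^{-1}$ in its group ring. Then $\mathbb F_p[\Delta]\cong\bigl(\mathbb F_p[z_1,\dots,z_h]/(z_j^p)\bigr)\rtimes\mathbb Z_2$ is a graded augmented algebra, with $z_j$ of weight 1. The bar cochain algebra of $\Delta$, which is quasi-isomorphic to the cochain algebra of $Y$, inherits this weight. Here $x_j$ has weight 1 and $y_j$ can be chosen of weight $p$. The differentials preserve the weight. On the other hand, a differential $d_r$ lowers $a+b$ by $2r$ and raises $a+3b$ by 2. It would thus raise the weight $a+pb$ by $(p-3)r+p-1>0$, so it vanishes.

Hence $P_{\Omega Y}=1/f$, and (13) gives $P_{\Omega W_G}=1/((1+t)f-t)$. By (8), this determines $H_*^Q(X;\mathbb F_p)$ in all degrees. Modulo $t^4$ we have $f\equiv1-f_1t-f_2t^2-f_3t^3$, where
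$$f_1=\binom h2,\qquad f_2=h^2-\binom h4,\qquad f_3=\binom h6-h\binom h3+\binom{h+1}2.$$

Put $r_n=\dim\pi_n(\Omega W_G)\otimes\mathbb F_p$. The map (9) shows that
$$P_{\Omega W_G}\equiv(1-t)^{-r_1}\bigl(1+r_2t^2+(r_2+r_3)t^3\bigr)\pmod{t^4}.$$
Comparing coefficients, we obtain
$$r_1=f_1,\qquad r_2=\binom{r_1}2+f_1+f_2=\frac{h^2(h^2+11)}{12},\qquad r_3=f_2+f_3+(r_1-1)r_2-\binom{r_1}3.$$
Expanding $r_3$ gives the stated formula. □

The value of $r_2$ agrees with [N1, Corollary A.4], where it was obtained from Mochizuki's cocycles.

## References

[BeG] D. J. Benson, J. P. C. Greenlees, *Massey products in the homology of the loop space of a p-completed classifying space: finite groups with cyclic Sylow p-subgroups*, Proc. Edinb. Math. Soc. 64 (2021).

[CEGS] J. S. Carter, M. Elhamdadi, M. Graña, M. Saito, *Cocycle knot invariants from quandle modules and generalized quandle homology*, Osaka J. Math. 42 (2005).

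[CJKLS] J. S. Carter, D. Jelsovsky, S. Kamada, L. Langford, M. Saito, *Quandle cohomology and state-sum invariants of knotted curves and surfaces*, Trans. Amer. Math. Soc. 355 (2003).

[CKSS] J. S. Carter, S. Kamada, M. Saito, S. Satoh, *A theorem of Sanderson on link bordisms in dimension 4*, Algebr. Geom. Topol. 1 (2001).

[CS] J. S. Carter, M. Saito, *Canceling branch points on projections of surfaces in 4-space*, Proc. Amer. Math. Soc. 116 (1992).

[Cla] F. J. B. J. Clauwens, *The algebra of rack and quandle cohomology*, J. Knot Theory Ramifications 20 (2011).

[Eis] M. Eisermann, *Quandle coverings and their Galois correspondence*, Fund. Math. 225 (2014).

[EVW] J. S. Ellenberg, A. Venkatesh, C. Westerland, *Homological stability for Hurwitz spaces and the Cohen–Lenstra conjecture over function fields, II*, arXiv:1212.0923.

[FR] R. Fenn, C. Rourke, *Racks and links in codimension two*, J. Knot Theory Ramifications 1 (1992).

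[FRS] R. Fenn, C. Rourke, B. Sanderson, *The rack space*, Trans. Amer. Math. Soc. 359 (2007).

[Gor] C. McA. Gordon, *Knots in the 4-sphere*, Comment. Math. Helv. 51 (1976).

[Hat] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[HP] J. A. Hillman, S. P. Plotnick, *Geometrically fibred two-knots*, Math. Ann. 287 (1990).

[Ino] A. Inoue, *Quandle homology and relative group homology*, arXiv:2607.00701.

[IT] K. Ishikawa, K. Tanaka, *Quandle colorings vs. biquandle colorings*, arXiv:1912.12917.

[LN] R. A. Litherland, S. Nelson, *The Betti numbers of some finite racks*, J. Pure Appl. Algebra 178 (2003).

[May] J. P. May, *Classifying spaces and fibrations*, Mem. Amer. Math. Soc. 155 (1975).

[Mos] J. Mostovoy, *Pre-crossed modules and rack homology*.

[N1] T. Nosaka, *Quandle homotopy invariants of knotted surfaces*, Math. Z. 274 (2013); arXiv:1011.6035.

[N2] T. Nosaka, *Homotopical interpretation of link invariants from finite quandles*, Topology Appl. 193 (2015).

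[N3] T. Nosaka, *Loop space models and integral homology of connected quandles*, arXiv:2610.38066.

[N4] T. Nosaka, *Loop space models for quandle cohomology operations and Inoue–Kabaya map*, arXiv:2611.40204.

[PP] A. Polishchuk, L. Positselski, *Quadratic Algebras*, Amer. Math. Soc., 2005.

[Pup] V. Puppe, *A remark on "homotopy fibrations"*, Manuscripta Math. 12 (1974).

[Ser] J.-P. Serre, *Trees*, Springer, 1980.

[Whi] J. H. C. Whitehead, *A certain exact sequence*, Ann. of Math. 52 (1950).

[Zee] E. C. Zeeman, *Twisting spun knots*, Trans. Amer. Math. Soc. 115 (1965).
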